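# THE MOST PROBABLE SOLUTION OF THE ARBITRARY OSCILLATOR MORTALITY MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract**

*Alberti's Arbitrary Oscillator is a binary branching scheme in which exactly TC paths come to an end. Its most probable distribution of deaths was proposed to follow a Fermi-type recursion, with a life span close to log₂ TC. We show that this distribution is exponentially improbable, and we find the true maximum. Every most probable solution has a sine-squared death curve and a life span of order (TC/log TC)^{1/3}. We determine the life span up to O(log TC), and the maximal number of configurations up to a factor 1 + o(1). The result holds for the generation sizes of every aperiodic critical branching process with an exponential moment. Key Words: Binary Trees, Fermi Statistics, Most Probable Distribution, Branching Processes, Lifespan*

## 1. Introduction

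Ref. [1] asks how the deaths of a branching automaton are most probably distributed in time when their total number TC is fixed. If $m_r$ deaths occur among the $Q_r$ cells available at step $r$, the answer proposed there is

$$\frac{m_r}{Q_r}=\frac{1}{1+2^{\mathrm{rF}-r}},\qquad \mathrm{rF}=\log_2(\mathrm{TC}-2). \tag{1}$$

We solve the same maximization problem rigorously as TC grows, and the answer is different. Put $n=\mathrm{TC}-1$, and let $\Pi$ be the number of configurations realizing a solution. Then the maximizers and the maximum satisfy

$$m_r=\frac{2n}{H}\Big(\sin^2\frac{\pi r}{H}+O\Big(\frac1{\log n}\Big)\Big),\qquad \max\Pi\sim K\,4^n e^{-S(n)}. \tag{2}$$

Here $K>0$ is a constant. The quantities $H$ and $S$ are explicit integrals, with $H\sim(24\pi^2n/\log n)^{1/3}$ and $S\sim(3\pi^2n\log^2n)^{1/3}$.

The solutions are the level sequences of binary trees. They are counted in Ref. [2-3], and the product formula for $\Pi$ also appears in Ref. [4]. A typical tree has height of order $\sqrt n$ and a random limiting profile, Ref. [5-6]. Likely paths to extinction from a large initial population are found by large deviations in Ref. [7].

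The closest asymptotic results concern plane trees weighted by $e^{-\lambda\cdot\text{height}}$, Ref. [8-9]. Their height is asymptotic to $(2\pi^2n/\lambda)^{1/3}$ over a wide range of $\lambda$. In our problem a similar penalty arises by itself, because fixing the exact size of a level has a logarithmic cost. To our knowledge, neither the most probable profile nor the order of its probability has been determined before. Our lower bound adapts to integer paths the classical device of completing the square in an action integral (Maupertuis–Jacobi, and Bogomolny, Ref. [10]).

Section 2 states the model and Section 3 examines (1). Section 4 introduces the continuous equations and the main theorem, whose proof is completed in Sections 5 and 6. Section 7 returns to mortality curves.

## 2. The arbitrary oscillator equations

Starting from one safe cell, every safe cell splits into two at each step. Each new cell is either safe or dead. With $v_r$ safe cells at step $r$, we have $v_0=1$ and $Q_r=m_r+v_r=2v_{r-1}$. The *life span* $h$ is the first step with $v_h=0$. The condition $\sum m_r=\mathrm{TC}$ is equivalent to $\sum_{r\ge0}v_r=n$. The quantity to be maximized in Ref. [1] is

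$$\Pi=\prod_{r=1}^h\binom{Q_r}{m_r}=\prod_{r=1}^h\binom{2v_{r-1}}{v_r}. \tag{3}$$

We treat a general branching rule. Let $\xi,\xi_1,\xi_2,\dots$ be independent copies of a non-negative integer random variable such that:

*(i) - The mean of $\xi$ is 1 and its variance $\sigma^2$ is positive.*

*(ii) - $\mathbb E e^{t\xi}<\infty$ for some $t>0$, and the possible values of $\xi$ have greatest common divisor 1.*

For $a\ge1$ and $b\ge0$, the *cost* of the step $a\to b$ is
$$w(a,b)=-\log\mathbb P(\xi_1+\dots+\xi_a=b).$$
A *path* is a finite sequence of positive integers, except that its last term may be 0. Its cost $W$ is the sum of the costs of its steps. A *profile of size $n$* is a path from 1 to 0 whose terms sum to $n$.

Thus $e^{-W(v)}$ is the probability that the Galton–Watson process has generation sizes $v$. Let $W_n$ be the least cost of a profile of size $n$. The profiles attaining it are the *most probable* ones.

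The oscillator is the case $\xi\sim\mathrm{Bin}(2,\frac12)$, for which $\sigma^2=\frac12$ and $\Pi=4^ne^{-W}$. The laws $\mathrm{Bin}(k,1/k)$, geometric and Poisson give the $k$-choice oscillator, plane trees and labelled rooted trees.

Throughout, $n$ is large. The positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on the law of $\xi$ unless stated otherwise.

## 3. The Fermi statistics method re-examined

The derivation of (1) differentiates only the $r$-th factor of (3) with respect to $m_r$. However, every later $Q_s$ also depends on $m_r$. The omission has a large effect.

**Proposition 1.** *Let $\boldsymbol v_r$ be the solution generated by (1), and let $k=\lfloor\mathrm{rF}\rfloor-2$. For large TC, consider the configurations whose $v_{k-1},v_k$ are within 1% of $\boldsymbol v_{k-1},\boldsymbol v_k$. Together they form a fraction at most $e^{-\mathrm{TC}/120}$ of all configurations.*

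*Proof.* Equation (1) gives $\boldsymbol v_r=2^r\prod_{j=1}^r(1+2^{j-\mathrm{rF}})^{-1}$. Hence $\boldsymbol v_{k-1}\ge2^{\mathrm{rF}-4}e^{-1/2}$ and $\boldsymbol v_k\ge1.6\,\boldsymbol v_{k-1}$. The configurations considered therefore have $v_{k-1}\ge\mathrm{TC}/28$ and $v_k\ge1.5\,v_{k-1}$.

Hoeffding's inequality gives $\mathbb P(\mathrm{Bin}(2a,\frac12)\ge1.5a)\le e^{-a/4}$. So this event has probability at most $e^{-\mathrm{TC}/112}$ for the branching process. Divide by the probability of total size $n$, which is $4^{-n}\binom{2n}{n}/(n+1)\asymp n^{-3/2}$. ∎

By (2), a single maximizer accounts for the much larger fraction $e^{-\mathrm{TC}^{1/3+o(1)}}$. Finding it also requires the square-root factors of Stirling's formula, which Ref. [1] discards. These factors fix the life span.

## 4. The continuous model equations

### 4.1 The continuous functions and the main theorem

Put $\beta=\sqrt\pi\,\sigma^2$ and $\nu=2\pi\sigma^2\beta n$. For $X>3$ and $3\le s\le X$, define

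$$L=\log X,\qquad \mu=L/X^2,\qquad U(s)=\log s-\mu s^2,\qquad q(s)=\sqrt{U(s)}, \tag{4}$$

$$A(X)=4\int_3^Xq\,ds,\qquad B(X)=2\int_3^X\frac{s^2}{q}\,ds,\qquad T(X)=2\int_3^X\frac{ds}{q}. \tag{5}$$

The lower limit 3 is only a convenience. We show below that $B$ increases to infinity. Define $X_n$, $S$ and $H$ by

$$B(X_n)=\nu,\qquad S(n)=\frac{A(X_n)+\nu\log X_n/X_n^2}{\beta},\qquad H(n)=\frac{T(X_n)}{\beta}. \tag{6}$$

Let $\tau_X(s)=\int_3^s ds'/q(s')$. Let $\zeta_X$ be its inverse, extended by $3$ for $t\le0$ and by $X$ for $t\ge T(X)/2$. Finally put
$$\phi_X(t)=\zeta_X(\min\{t,T(X)-t\}).$$
On $[0,T(X)]$ this function satisfies $|\dot\phi|=q(\phi)$ and $\ddot\phi=U'(\phi)/2$.

**Theorem 2.** *Assume (i) and (ii).*

*(a) There is a constant $K\in(0,\infty)$ such that $e^{-W_n}\sim Ke^{-S(n)}$.*

*(b) Every most probable profile satisfies $h=H(n)+O(\log n)$ and, uniformly in $0\le r\le h$,*
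$$v_r=\frac{\phi_{X_n}(\beta r)^2}{2\pi\sigma^2}+O(n^{1/3}\log^{5/3}n).$$

*(c) With $\Lambda=\log\big(\sigma^4n\sqrt{\pi\log n/12}\,\big)$, we have*
$$S(n)=\Big(\frac{3\pi^2n\Lambda^2}{2\sigma^2}\Big)^{1/3}\Big(1+O\Big(\frac{\log\log n}{\log^2n}\Big)\Big),\qquad H(n)\sim\Big(\frac{12\pi^2n}{\sigma^2\log n}\Big)^{1/3}.$$
*Moreover, the main term in (b) equals $\frac{2n}{H}\big(\sin^2\frac{\pi r}{H}+O(1/\log n)\big)$.*

Since $m_r=2v_{r-1}-v_r$ for the oscillator, the theorem implies (2).

### 4.2 Estimates for the integrals

Write $u=s/X$. Then
$$U=(1-u^2)\log s+u^2\log u=L(1-u^2)+\log u.$$
Since $u^2|\log u|\le(1-u^2)/2$, we obtain

$$\tfrac12(1-u^2)\log s\le U\le(1-u^2)\log s,\qquad |U'|\le\frac{3\log s}{s},\qquad |U''|\le\frac{3\log s}{s^2}. \tag{7}$$

Let $B_p(X)=\int_p^Xs^2q^{-1}ds$. Substituting $s=Xu$ and differentiating gives
$$XB_p'(X)=3B_p+\frac{p^3}{q(p)}-\frac12\int_p^X\frac{s^2}{q}\,\frac{1-u^2}{U}\,ds.$$
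By (7) we have $(1-u^2)/U\le2$, so $B_p'\ge2B_p/X$. For $3\le p\le X/2$ it also follows that

$$B_p\asymp X^3/\sqrt L,\qquad B_p'\asymp X^2/\sqrt L. \tag{8}$$

The same calculation without the factor $s^2$ gives, for large $X$,

$$T\asymp X/\sqrt L,\qquad \partial_X\big[\tau_X(Xu)\big]=O(L^{-1/2})\quad\text{uniformly in }u. \tag{9}$$

For $p,p'\ge3$ and real $M$, define

$$\Phi_{p,p',M}(X)=\mu M+2\int_p^Xq\,ds+2\int_{p'}^Xq\,ds. \tag{10}$$

Its derivative is $\mu'(X)(M-B_p-B_{p'})$, and $-\mu'(X)\asymp L/X^3$.

Suppose that $B_p(Y)+B_{p'}(Y)=M$ with $Y\ge4\max(p,p')$. Then $\Phi=\Phi_{p,p',M}$ decreases up to $Y$ and increases afterwards. By (8),

$$\Phi(X)-\Phi(Y)\ge c\,\frac{\sqrt{\log Y}}{Y}\,(X-Y)^2\qquad(Y/2\le X\le2Y). \tag{11}$$

In particular, $\Phi_n:=\Phi_{3,3,\nu}$ has its minimum $\beta S(n)$ at $X_n$.

### 4.3 Solving the equations: proof of Theorem 2(c)

For $u\ge X^{-1/2}$ and large $X$, write $U=L(1-u^2)(1-\lambda)$. Then
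$$0\le\lambda=\frac{|\log u|}{L(1-u^2)}\le\frac{1/2+|\log u|}{L}\le\frac23.$$
By (7), smaller values of $u$ contribute negligibly to our integrals. Expand in $\lambda$ and use $\int_0^1(1-u^2)^{-1/2}\log u\,du=-\frac\pi2\log2$. This gives

$$\begin{gathered}A=\pi X\sqrt{L-2\log2}\,\big(1+O(L^{-2})\big),\qquad B=\frac{\pi X^3}{2\sqrt L}\big(1+O(L^{-1})\big),\\ \tau_X(Xu)=\frac{X}{\sqrt L}\big(\arcsin u+O(L^{-1})\big).\end{gathered} \tag{12}$$

At $X=X_n$ we therefore have
$$X^3=\frac2\pi\nu\sqrt L\,(1+O(L^{-1})),\qquad \beta H=\frac{\pi X}{\sqrt L}(1+O(L^{-1})),$$
and $\phi_X(\beta r)=X(\sin(\pi r/H)+O(L^{-1}))$ for $0\le r\le H$. These relations give the statements on $H$ and on the shape. They also give $3(L-\log2)=\Lambda+O(\log\log n/\log n)$.

Now hold $L=\log X_n$ fixed and consider the function
$$X\mapsto\nu L/X^2+\pi X\sqrt{L-2\log2}.$$
The point $X_n$ is within a factor $1+O(L^{-1})$ of its minimizer. So $\beta S(n)$ equals its minimum, $\frac32(2\pi^2\nu L(L-2\log2))^{1/3}$, up to a factor $1+O(L^{-2})$. This gives the formula for $S(n)$. ∎

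## 5. The search for the maximum

### 5.1 The cost of one step

Call $x(a)=\sqrt{2\pi\sigma^2a}$ the *amplitude* of $a$, and write $x_r=x(v_r)$ along a path. A profile of size $n$ satisfies $\beta\sum x_r^2=\nu$. For a step $a\to b$, put
$$x=x(a),\qquad y=x(b),\qquad d=(y-x)/\beta.$$

**Lemma 3.** *There is $c_0>0$ such that every step satisfies*

$$w(a,b)\ge c_0(1+d^2+\log^+x). \tag{13}$$

*There are constants $\kappa,\kappa_1$ such that, when $x$ is large and $|d|\le\log x$,*

$$w(a,b)=d^2+\log x+\frac{d(\kappa d^2+\kappa_1)}{x}+O\Big(\frac{1+d^4}{x^2}\Big). \tag{14}$$

*Proof.* We have $e^{-w}\le\max_k\mathbb P(\xi=k)<1$. The local limit theorem gives $e^{-w}\le C/\sqrt a$. Chernoff's bound gives
$$w\ge c\min\{(b-a)^2/a,\ |b-a|\}\ge c(\sqrt b-\sqrt a)^2.$$
Together these three bounds prove (13).

For (14) we use the saddle-point theorem for large powers (Ref. [11], Theorem VIII.8). Under (i) and (ii), uniformly for $\alpha=(b-a)/a$ near 0, it gives
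$$e^{-w(a,b)}=\frac{e^{-aI(\alpha)}}{\sqrt{2\pi a/I''(\alpha)}}\,\big(1+O(1/a)\big).$$
Here $I(\alpha)=\alpha^2/(2\sigma^2)+O(\alpha^3)$ is the Cramér function of $\xi-1$, which is analytic near 0. Substitute $\alpha=2\beta d/x+\beta^2d^2/x^2$ and expand. ∎

Fix a large $X$, with $\mu,U,q$ as in (4). Define
$$F(s)=\frac2\beta\int_3^sq,\qquad g(s)=\frac{\kappa}{2\beta}\log^2s+\Big(\frac{\kappa_1}{\beta}-\frac12\Big)\log s,\qquad G(s)=g(s)+\kappa_2\mu s^2,$$
where $\kappa_2=\frac12-\frac\kappa{2\beta}$. These choices give $G'=-\frac12U'+(\kappa U+\kappa_1)/(\beta s)$.

Each step will carry a sign: $+$ on the way up and $-$ on the way down. For $x,y\in[3,X]$, let $\langle\cdot\rangle$ denote the average over $s$ between $x$ and $y$. Define the *reduced cost* and the *excess* of the step by

$$\rho=w(a,b)-\mu x^2-\big[\pm F+G\big]_x^y,\qquad E=\big\langle(\pm d-q)^2\big\rangle. \tag{15}$$

Put $\eta(x)=\log^2x/x^2$ and $\omega(R)=\log^{3/2}R/R$. Below, $R_0$ is a sufficiently large constant, and $X$ is large compared with $R_0$.

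**Lemma 4.** *If $x\ge R_0/2$, $|d|\le\log x$ and $x,y\le X$, then*

$$\tfrac12E-C\eta(x)\le\rho\le2E+C\eta(x). \tag{16}$$

*Proof.* By (7),
$$U(x)=\langle U\rangle-\tfrac12[U]_x^y+O(d^2\log x/x^2).$$
Also $[F]_x^y=2d\langle q\rangle$ and $[G]_x^y=-\frac12[U]_x^y+d\langle(\kappa U+\kappa_1)/s\rangle$. Inserting these and (14) into (15) gives
$$\rho=E+\kappa d\Big\langle\frac{d^2-q^2}{s}\Big\rangle+O\Big(\frac{d^4+\log^2x}{x^2}\Big).$$
We have $d^2\le C(E+\log x)$ and $E\le C\log^2x$. Factor $d^2-q^2$ and apply Cauchy–Schwarz to get
$$|\rho-E|\le C\,\frac{(E+\log x)\sqrt E}{x}+C\,\frac{E^2+\log^2x}{x^2}.$$
For $R_0$ large, this is at most $E/2+C\eta(x)$. ∎

Consider a path $v_i,\dots,v_j$ with amplitudes in $[3,X]$. Use the sign $+$ before some index $r^*$ and the sign $-$ from $r^*$ on. Summing (15) gives the exact identity

$$W=\frac{\Phi_{x_i,x_j,M}(X)}{\beta}+g(x_j)-g(x_i)+\sum_{r=i}^{j-1}\rho_r-2\big(F(X)-F(x_{r^*})\big), \tag{17}$$

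where
$$M=\beta\sum_{r=i}^{j-1}x_r^2+\beta\kappa_2(x_j^2-x_i^2).$$
The number $M$ depends only on the endpoints and on the sum of the terms.

### 5.2 Constructing nearly optimal paths

**Lemma 5.** *Let $p=x(a)$ and $p'=x(b)$ be at least $R\ge R_0$. For an integer $k$, put $M=\beta\big(2\pi\sigma^2k+\kappa_2(p'^2-p^2)\big)$. Suppose that $B_p(Y)+B_{p'}(Y)=M$ with $Y\ge8\max(p,p')$. Then there is a path from $a$ to $b$ whose terms, the last excluded, sum to $k$, and for which*
$$W\le\Phi_{p,p',M}(Y)/\beta+g(p')-g(p)+C\omega(R).$$

*Proof.* Use the definitions above with $X=Y$.

*Sampling.* Sample $\phi_Y$ at time intervals $\beta$ in two runs. The first goes forwards from the value $p$ on the rising branch. The second goes backwards from the value $p'$ on the falling branch. Stop each run before it passes the top, and join the two runs by one step.

Round each $\phi_Y^2/(2\pi\sigma^2)$ down to an integer. This changes an amplitude $x$ by $O(1/x)$. Give the first run the sign $+$ and all other steps the sign $-$.

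*The excess.* Let $\bar q=|\dot\phi_Y|$ at the start of a step. Since $|\ddot\phi_Y|=O(\sqrt\eta)$, we have $\pm d=\bar q+O(\sqrt\eta)$. This includes the joining step, where $d$ and $\bar q$ are both $O(\sqrt\eta)$.

Along the step, (7) gives $|U(s)-\bar q^2|\le C\sqrt\eta\,(\bar q+\sqrt\eta)$. Hence $|q(s)-\bar q|\le C\sqrt\eta$, and so $E=O(\eta)$.

*Correcting the sum.* The integral of $\phi_Y^2$ over the sampled interval is $M$, and $\phi_Y$ is unimodal. The sum of the terms therefore differs from $k$ by $O(Y^2)$.

There are $N\asymp Y/\sqrt L$ consecutive rising samples in $[Y/4,Y/2]$. Add to the corresponding terms a tent-shaped integer sequence that vanishes at both ends and makes the sum exactly $k$. Such a sequence is obtained by rounding each entry of a real tent up or down. Its entries are $O(Y^2/N)=O(Y\sqrt L)$ and its increments are $O(Y^2/N^2+1)=O(L)$.

The amplitudes change by $O(\sqrt L)$, and each $d$ changes by $O(L/Y)$. In this region $q'=O(\sqrt L/Y)$, so $q$ also changes by $O(L/Y)$. Thus $E=O(\eta)$ still holds.

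*Summing.* By (7) and (9), each interval $[s,2s]$ contains $O(s/\sqrt{\log s})$ amplitudes. Hence $\sum\eta(x_r)\le C\omega(R)$. Now apply (16) and (17), noting that the last term of (17) is non-positive. ∎

Let $D(a,b)$ be the infimum of the costs of paths from $a$ to $b$. Put $F_0(s)=\frac2\beta\int_3^s\sqrt{\log t}\,dt$, and define
$$\Gamma_+(a)=D(1,a)-F_0(x(a))-g(x(a)),\qquad \Gamma_-(b)=D(b,0)-F_0(x(b))+g(x(b)).$$
By (i), $D(b,0)$ is always finite, and $D(1,a)$ is finite for infinitely many $a$.

Fix large $a,b$, a path from 1 to $a$, and a path from $b$ to 0. Join the two paths by Lemma 5 into a profile of size $n$. Then $M-\nu$ does not depend on $n$, and
$$\Phi_{p,p',M}(Y)\le\Phi_{p,p',M}(X_n)=\beta\big(S(n)-F_0(p)-F_0(p')\big)+o(1).$$
Optimizing over the two fixed paths gives

$$\limsup_n\,(W_n-S(n))\le\Gamma_+(a)+\Gamma_-(b)+C\omega(\min\{x(a),x(b)\}). \tag{18}$$

In particular, $W_n\le S(n)+O(1)$.

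### 5.3 The lower bound

From now on, $v$ is a most probable profile and $X=x_{r^*}$ is its largest amplitude. The sign changes at $r^*$.

By (13), $cn/X^2\le c_0h\le W_n$. The upper bound just proved therefore gives

$$X\ge c\,(n/\log n)^{1/3}. \tag{19}$$

To handle small amplitudes and absorb the errors in (16), we modify the reduced cost. Put
$$f_\pm(s)=\pm\big(F(s)+s^{-1/2}\big)+G(s),\qquad \tilde\rho=w(a,b)-\mu x^2-f_\pm(y\vee R_0)+f_\pm(x\vee R_0),$$
where $\vee$ denotes the maximum. By (7), $|f_\pm'|\le C\sqrt{\log s}$ on $[3,X]$. Also, $f_+$ increases and $f_-$ decreases on $[R_0/2,3X/4]$.

Call a step *smooth* if all of the following hold:

- $x\vee y>R_0$;
- $|d|\le\log x$;
- either $\pm d\ge1$ or $x>X/2$.

Call every other step *rough*.

**Lemma 6.** *A smooth step has $\tilde\rho\ge E/2-X^{-4/3}\mathbf 1_{x>X/2}$. A rough step has $\tilde\rho\ge c(1+d^2+\log^+x)$.*

*Proof.* A smooth step has $x,y\ge R_0/2$. By the monotonicity of $f_\pm$, truncation at $R_0$ can only increase its reduced cost. So
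$$\tilde\rho\ge\rho\pm(x^{-1/2}-y^{-1/2}).$$
If $x\le X/2$, the last term is at least $cx^{-3/2}$, which exceeds the error $C\eta(x)$ in (16). If $x>X/2$, both that term and the error are $o(X^{-4/3})$.

A rough step falls into one of three cases.

- *$x,y\le R_0$.* The $f_\pm$ terms cancel and $\mu x^2\le c_0/2$. Apply (13).

- *$x\vee y>R_0$ and $|d|>\log x$.* Then $d^2/\log(x\vee y)$ is as large as we wish when $R_0$ is large. The amount subtracted from $w$ is at most
$$\log(x\vee y)+C|d|\sqrt{\log(x\vee y)}\le c_0d^2/2.$$
Apply (13).

- *$x\vee y>R_0$, $|d|\le\log x$, $x\le X/2$ and $\pm d<1$.* Here $w\ge d^2+\log x-1$ by (14), and $\mu x^2\le\frac58\log x$ by (7). The increment of $f_\pm$ is non-positive if $\pm d\le0$, and is at most $C\sqrt{\log x}$ otherwise. ∎

Summing the definition of $\tilde\rho$ over the whole profile gives
$$W_n=\Phi_n(X)/\beta+\sum\tilde\rho_r+O(1).$$
At most $Cn/X^2$ steps have $x>X/2$, and $nX^{-10/3}=o(1)$ by (19). Hence

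$$W_n-S(n)\ge\frac{\Phi_n(X)-\Phi_n(X_n)}{\beta}+\frac12\sum_{\rm smooth}E+c\sum_{\rm rough}(1+d^2+\log^+x)-O(1). \tag{20}$$

The three main terms on the right are non-negative, and the left side is bounded above. So each of them is $O(1)$, and $W_n=S(n)+O(1)$. By (11), $X\sim X_n$.

It follows that there are $O(1)$ rough steps, and that all their amplitudes lie below a constant $R_1\ge R_0$. Every step with $x\vee y>R_1$ is smooth and has $E=O(1)$. Along such a step,
$$|q(s)-q(x)|\le|U(s)-U(x)|^{1/2}=O(1).$$
Therefore

$$\pm d=q(x)+O(1). \tag{21}$$

After enlarging $R_1$, this gives $\pm d\asymp\sqrt{\log x}$ whenever also $\min(x,y)\le X/2$.

For $R_1\le R\le X/2$, let $i=i(R)$ and $j=j(R)$ be the first and last indices with $x_r>R$. We obtain three facts.

- The amplitude crosses $R$ once upwards and once downwards, and $x_i,x_j\le2R$.
- Each interval $[s,2s]$ with $s\ge R_1$ contains $O(s/\sqrt{\log s})$ amplitudes. Above $X/2$ this follows from $n/X^2\asymp X/\sqrt L$.
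- Both $i(R_1)$ and $h-j(R_1)$ are $O(1)$. Indeed, in these two end segments each smooth step advances by at least $\beta$, while the rough steps have bounded number and size.

The second fact gives $\sum_{r=i}^{j-1}\eta(x_r)\le C\omega(R)$. By (16) and (17), the central segment therefore satisfies

$$W(v_i,\dots,v_j)\ge\frac{\Phi_{x_i,x_j,M}(X)}{\beta}+g(x_j)-g(x_i)+\frac12\sum_{r=i}^{j-1}E_r-C\omega(R). \tag{22}$$

### 5.4 The constant: proof of Theorem 2(a)

Fix $R\ge R_1$ and let $n\to\infty$. Then $M-\nu$, $x_i$ and $x_j$ stay bounded. Hence
$$\Phi_{x_i,x_j,M}(X)=\Phi_n(X)-\beta F_0(x_i)-\beta F_0(x_j)+o(1).$$
The two outer segments cost at least $D(1,v_i)$ and $D(v_j,0)$. Since $\Phi_n(X)\ge\beta S(n)$, inequality (22) gives

$$\liminf_n\,(W_n-S(n))\ge\inf_{x(a)>R}\Gamma_+(a)+\inf_{x(b)>R}\Gamma_-(b)-C\omega(R). \tag{23}$$

Put $\gamma_\pm=\liminf_{a\to\infty}\Gamma_\pm(a)$. Recall that $W_n-S(n)$ is bounded. Fixing one argument in (18) shows that neither $\gamma_\pm$ is $-\infty$. Then (23) shows that neither is $+\infty$.

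Let $R\to\infty$ in (23), and let $a,b\to\infty$ in (18) along sequences attaining $\gamma_\pm$. We obtain $W_n-S(n)\to\gamma_++\gamma_-$. This proves (a), with $K=e^{-\gamma_+-\gamma_-}$. ∎

## 6. Properties of the most probable solution

We now prove Theorem 2(b). The idea is to use optimality separately at every scale.

### 6.1 The excess at each scale

Let $\delta$ be a small constant, and let $R_1\le R\le\delta X$. By the counts of Section 5.3 and by (7), both
$$\nu-M\qquad\text{and}\qquad B(X)-B_{x_i}(X)-B_{x_j}(X)$$
are $O(R^3/\sqrt{\log R})$, and hence $O(\delta^3B(X))$. Also $B(X)\sim\nu$. Since $B_p'\ge2B_p/X$, the equation $B_{x_i}(Y)+B_{x_j}(Y)=M$ has a solution $Y\in[X/2,2X]$.

Replace the central segment by the path of Lemma 5. The size remains $n$, so the cost cannot decrease. Comparison with (22) gives
$$\Phi_{x_i,x_j,M}(X)-\Phi_{x_i,x_j,M}(Y)+\frac\beta2\sum_{r=i}^{j-1}E_r\le C\omega(R).$$
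The difference of the two $\Phi$ terms is non-negative. Thus

$$\sum_{r=i(R)}^{j(R)-1}E_r\le C\omega(R). \tag{24}$$

At $R=\delta X$, inequality (11) also gives $|X-Y|=O(\sqrt L)$. By (8),

$$M=B_{x_i}(X)+B_{x_j}(X)+O(X^2)\qquad(R=\delta X). \tag{25}$$

Let $z(t)$ interpolate linearly the values $z(\beta r)=x_r$ for $i(R_1)\le r\le j(R_1)$. Put $\epsilon=\pm\dot z-q(z)$. The integral of $\epsilon^2$ over one step is $\beta E$.

The time spent in $(R,2R]$ is $O(R/\sqrt{\log R})$. Apply Cauchy–Schwarz and (24) at the level $\min(R/2,\delta X)$. This yields

$$\int_{\{R<z\le2R\}}|\epsilon|\,dt\le C\sqrt{\log R}\qquad(R_1\le R\le X). \tag{26}$$

For $R\le2R_1$, the bound follows directly from (20).

We shall also use the following identity. It holds on any interval $[t_1,t_2]$ of constant sign on which $\chi/q$ is bounded, whether or not $z$ is monotone:

$$\int_{t_1}^{t_2}\chi(z)\,dt=\pm\int_{z(t_1)}^{z(t_2)}\frac{\chi}{q}\,ds-\int_{t_1}^{t_2}\frac{\chi(z)}{q(z)}\,\epsilon\,dt. \tag{27}$$

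### 6.2 The peak and the life span

The total variation of $z$ is at most $\int(q(z)+|\epsilon|)\,dt=O(X)$. So, over any range of steps, $\beta\sum x_r^2$ and $\int z^2dt$ differ by $O(X^2)$.

Apply (27) with $\chi=s^2$ to the two outer segments for $R=\delta X$. By (7) and (26), each dyadic interval $(s,2s]$ contributes $O(s^2)$ to the last term. The total error is $O(X^2)$. Adding (25) and using (8), we find

$$\nu=B(X)+O(X^2),\qquad X=X_n+O(\sqrt L). \tag{28}$$

Next take $\chi=1-s^2/X^2$ on the whole rising part and on the whole falling part. By (7), $\chi/q\le\sqrt{2/\log s}$. Each of the $O(L)$ dyadic intervals now contributes $O(1)$ to the last term of (27). Therefore
$$\beta h-\nu/X^2=T(X)-B(X)/X^2+O(L).$$
By (28) and (9), this gives $h=H(n)+O(\log n)$.

### 6.3 The shape

On the rising part, as long as $z\le X/2$, apply (27) with $\chi=1$. It gives $\tau_X(z(t))=t+O(L)$. Since $\zeta_X$ is $\sqrt L$-Lipschitz,

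$$z(t)=\zeta_X(t)+O(L^{3/2}). \tag{29}$$

Afterwards, both $z$ and $\zeta_X$ lie in $[X/3,X]$, where $q$ is decreasing. Since $\dot\zeta_X=q(\zeta_X)$, we have $\frac d{dt}|z-\zeta_X|\le|\epsilon|$ almost everywhere. By (26), the estimate (29) persists up to time $\beta r^*$.

Reversing time gives $z(t)=\zeta_X(\beta h-t)+O(L^{3/2})$ on the falling part.

At $r^*$, both approximations equal $X+O(L^{3/2})$. Since $\zeta_X$ is non-decreasing and at most $X$, it follows that
$$x_r=\zeta_X(\beta\min\{r,h-r\})+O(L^{3/2})$$
for all $r$. For the $O(1)$ indices outside the range of $z$, this is immediate.

By (9) and (28), $\tau_X(Xu)-\tau_{X_n}(X_nu)=O(1)$. Hence $\zeta_X-\zeta_{X_n}=O(\sqrt L)$ uniformly. Using $\beta h=T(X_n)+O(L)$, we conclude that
$$x_r=\phi_{X_n}(\beta r)+O(L^{3/2}).$$
Squaring gives the formula in (b), because $XL^{3/2}\asymp n^{1/3}\log^{5/3}n$. This completes the proof of Theorem 2. ∎

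## 7. Consequences for the mortality curves

We return to the oscillator and find the occupation law that replaces (1).

**Corollary 7.** *Let $r/H$ stay in a fixed compact subset of $(0,1)$. Every most probable solution satisfies*
$$\frac{m_r}{Q_r}=\frac12-\frac\pi H\Big(\cot\frac{\pi r}{H}+O\big((\log n)^{-1/2}\big)\Big),$$
*where the implied constant depends on that subset. If $r/H\to s\in(0,1)$, the mortality probability $qx_r=m_r/\sum_{j\ge r}m_j$ satisfies*
$$H\,qx_r\longrightarrow\frac{2\sin^2\pi s}{1-s+\sin(2\pi s)/(2\pi)}.$$

*Proof.* Put $\theta=\pi r/H$. For the step from $r-1$ to $r$ we have $x=X(\sin\theta+O(1/L))$. Hence $q(x)^2=L\cos^2\theta+O(1)$.

The sign changes where $x=X$, that is, at $\theta=\pi/2+O(L^{-1/2})$. So (21) gives $d=\sqrt L\cos\theta+O(1)$. The first formula now follows from
$$\frac{m_r}{Q_r}=1-\frac{y^2}{2x^2}=\frac12-\frac{\beta d}{x}+O(L/X^2),\qquad \frac{\beta\sqrt L}{X}=\frac\pi H\big(1+O(1/L)\big).$$
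The second formula follows by summing (2). ∎

The two solutions compare as follows.

| | Recursion (1) | Most probable solution |
|---|---|---|
| Life span | about $\log_2\mathrm{TC}$ | $\sim(24\pi^2\,\mathrm{TC}/\log\mathrm{TC})^{1/3}$ |
| Peak of deaths | near the end of life | at half the life span |
| $m_r/Q_r$ | logistic, from 0 to 1 | close to $\frac12$ except near the ends |
| Fraction of configurations | at most $e^{-\mathrm{TC}/120}$ | $\sim\sqrt\pi\,K\,n^{3/2}e^{-S(n)}$ |

## 8. Final comments and future developments

**General aspects of the model**

The most probable profile balances two costs. Rapid changes of population cost about $d^2$ per step, which favours a long life. Fixing the exact size of a level costs about $\log x$, which favours a short one. At leading order, the balance depends on the branching rule only through $\sigma^2$.

**Specific aspects of the model**

- The most probable life span is much shorter than the typical one, which has order $\sqrt n$.
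- The limiting mortality rate behaves like $2\pi^2s^2$ at young ages and like $3/(1-s)$ at old ages. It has neither an exponential phase nor a plateau.
- The recursion (1) may still be useful as a descriptive curve for life tables. Its resemblance to such tables does not come from maximizing $\Pi$.

**Open points**

The constant $K$ is characterized by two shortest-path problems, but we have not evaluated it. We do not know whether the maximizer is unique, or whether the $O(\log n)$ error in the life span can be reduced to $O(1)$. All our results are asymptotic, and we make no numerical claim for a particular value of TC.
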